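\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\ps}{\mathbf{ps}}
\newcommand{\biLex}{\mathbf{biLex}}
\newcommand{\biP}{\mathbf{biP}_\omega}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\bilim}{bilim}
\DeclareMathOperator{\bicolim}{bicolim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
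\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{division}[theorem]{}

\title{A short proof of 2-dimensional Gabriel-Ulmer duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Di Liberti and Osmond that small \emph{bilex} 2-categories are dual, as a tricategory, to \emph{finitely bipresentable} 2-categories. First we show that the pseudoslice of a sub-2-category closed under finite bicolimits is bifiltered and computes the hom-categories out of that sub-2-category, both for the same reason. Then we deduce from this lemma that bilex pseudofunctors are generated by representables and form a bicocomplete 2-category. Finally, we obtain the duality on cells of all positive dimensions at once from the Yoneda lemma. We use no $\sigma$-colimits, cofinality, biKan extensions, flat pseudofunctors or adjoint functor theorem.
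\end{abstract}

\tableofcontents

\section*{Introduction}

Gabriel-Ulmer duality \cite{GU71} identifies a small category with finite limits, seen as a theory, with the locally finitely presentable category of its models. The 2-categories met in categorical logic, such as those of lex, regular or coherent categories, call for a version in which universal properties hold only up to equivalence. Di Liberti and Osmond established such a version in \cite[Theorem 5.3.4]{DLO25}: sending a small 2-category with finite weighted bilimits to its 2-category of $\Cat$-valued models gives a triequivalence $\biLex^{\op}\simeq\biP$ with finitely bipresentable 2-categories. The purpose of this paper is to prove that theorem, with the same hypotheses and conclusion, by elementary means (Theorem \ref{duality}).\\

Earlier treatments of presentability for 2-categories, in \cite{Kel82} and \cite{Bou21}, work with strict filtered colimits. More recent ones for $(\infty,2)$-categories, in \cite{AM24} and \cite{AHM26}, rest on the theory of presentable $\infty$-categories. The only proof we know of the present statement is the original one. It starts from the theorem of Descotte, Dubuc and Szyld on flat pseudofunctors \cite{DDS18}, which involves biKan extensions and $\sigma$-filtered $\sigma$-bicolimits. It then converts these bicolimits into bifiltered ones by a theory of $\sigma$-cofinality, and produces both bicolimits and left biadjoints with a bi-accessible adjoint functor theorem.\\

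We replace this apparatus with three short arguments.
\begin{itemize}
\item Let $\cA\subseteq\cB$ be closed under finite bicolimits. In the pseudoslice $\cA\downarrow X$ one can insert 2-cells and equify them. These two operations give the axioms of bifilteredness. They also give, without further work, the conditions which recognize $\cB[a,X]$ as a bifiltered bicolimit of categories (Lemma \ref{slice}). Applied to representables, this shows that they generate the models. Applied to finite bicolimits of representables, it shows that models are bireflective among all pseudofunctors (Theorem \ref{models}).
\item A pseudoretract of an object of $\cA$ is a bi-iso-coinserter followed by a bicoequifier (Lemma \ref{retract}). This identifies the bicompact objects. It also repairs a step of the original proof (Remark \ref{idempotents}).
\item After an exchange of variables, precomposition $F\mapsto F^*$ becomes postcomposition with a double Yoneda embedding. This handles 1-cells, 2-cells and 3-cells simultaneously, with no coherence to check (Proposition \ref{homs}).
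\end{itemize}

The overall plan is the classical one of \cite{GU71}, \cite{Kel82} and \cite[Chapter 1]{AR94}. The use of coproducts, coinserters and coequifiers to prove a filteredness property comes from \cite[\S 3]{DDS18} and \cite[\S 3.3]{DLO25}, and the insight that invertible triangles suffice is due to \cite{DLO25}. Our contribution is to draw the bicolimit decomposition from those same constructions, and to arrange the rest of the proof so that little else is needed. Apart from the general facts on pseudofunctors and bilimits listed in \ref{standard} and \ref{finite}, we import only the explicit construction of bifiltered bicolimits of categories by Dubuc and Street \cite{DS06}.

\section{Prerequisites}

In this section we fix conventions and prove the two properties of bifiltered bicolimits in $\Cat$ that will be needed.

\subsection{Pseudofunctors and bilimits}

\begin{division}[Conventions]
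Our 2-categories are strict and have small hom-categories $\cB[X,Y]$. We write $\ps[\cA,\cB]$ for the 2-category of pseudofunctors, pseudonatural transformations and modifications; when $\cA$ is large it is formed in a larger universe. Sub-2-categories are full on 1-cells and 2-cells, and cocones are pseudococones. A pseudofunctor is \emph{pseudo-fully faithful} if it induces equivalences on hom-categories. Vertical composition is written $\circ$, and whiskering by juxtaposition.
\end{division}

\begin{division}[Standard facts]\label{standard}
We use the following freely; see \cite{Str80} and \cite{JY21}.
\begin{enumerate}
\item Put $\yo c=\cC[c,-]$ and $\ev_cX=X(c)$. There is an equivalence $\ps[\cC,\Cat][\yo c,X]\simeq\ev_cX$, pseudonatural in $c$ and $X$. Hence $\yo:\cC^{\op}\to\ps[\cC,\Cat]$ is pseudo-fully faithful. Also, for small $\cC$, the assignment $X\mapsto\ps[\cC,\Cat][\yo-,X]$ replaces pseudofunctors and pseudonatural transformations by equivalent strict ones.
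\item Small weighted bilimits and bicolimits exist in $\ps[\cC,\Cat]$ and are computed pointwise.
\item If $E:\cA\to\cB$ is pseudo-fully faithful, so is $E\circ-:\ps[J,\cA]\to\ps[J,\cB]$. The essential image of the latter consists of the pseudofunctors whose values all lie in the essential image of $E$.
\item Exchange of variables is a biequivalence $\ps[\cA,\ps[\cB,\Cat]]\simeq\ps[\cB,\ps[\cA,\Cat]]$.
\item A pseudofunctor $R:\cM\to\cN$ has a left biadjoint exactly when every $\cN[Z,R-]$ is representable.
\end{enumerate}
\end{division}

\begin{division}[Finite bilimits]\label{finite}
A weight is \emph{finite} if its domain and its values are essentially finite \cite[Definition 3.2.2]{DDS18}. Finite weighted bilimits, or \emph{finite bilimits} for short, include finite biproducts, biinserters, bi-iso-inserters and biequifiers. Conversely they can all be constructed from these, since finite biproducts, bi-iso-inserters and bicotensors with the arrow category already suffice \cite[Remark 3.2.5]{DDS18}, and the last are biinserters of product projections. A 2-category is \emph{bilex} if it has finite bilimits, and a pseudofunctor is \emph{bilex} if it preserves them.
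\end{division}

If $\cN[Z,R-]\simeq\cM[LZ,-]$, we call $LZ$ a \emph{reflection} of $Z$ along $R$. The next lemma is the bicategorical form of the familiar fact that a partial left adjoint extends along colimits; compare the proof of \cite[Proposition 3.6]{KS05}.

\begin{lemma}[Reflections of bicolimits]\label{reflection}
Let $R:\cM\to\cN$ and $G:J\to\cN$ be pseudofunctors such that each $G(j)$ has a reflection along $R$. Then these reflections form a pseudofunctor $LG:J\to\cM$. If $\bicolim^WG$ and $\bicolim^WLG$ exist, the second is a reflection of the first.
\end{lemma}

\begin{proof}
The pseudofunctor $j\mapsto\cN[G(j),R-]$ has representable values, so it lifts along the Yoneda embedding by \ref{standard}(3). This defines $LG$. Then, pseudonaturally in $X$,
\[
\cN[\bicolim^WG,RX]\simeq\bilim^W\cN[G,RX]\simeq\bilim^W\cM[LG,X]\simeq\cM[\bicolim^WLG,X].\qedhere
\]
\end{proof}

\subsection{Bifiltered bicolimits of categories}

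\begin{definition}[Bifilteredness, \cite{Ken92}]
A small nonempty 2-category $I$ is \emph{bifiltered} if:
\begin{enumerate}
\item any two objects admit 1-cells to a common object;
\item for parallel 1-cells $u,v$ there are a 1-cell $w$ and an invertible 2-cell $wu\Rightarrow wv$;
\item for parallel 2-cells $\alpha,\beta$ there is a 1-cell $w$ with $w\alpha=w\beta$.
\end{enumerate}
\end{definition}

\begin{division}[The Dubuc-Street construction]
Let $I$ be bifiltered and $D:I\to\Cat$ a 2-functor. We abbreviate $D(u)(x)$ to $ux$. By \cite[\S 1]{DS06}, the following category $\cL D$ is a bicolimit of $D$. Its objects are the pairs $(i,x)$ with $x\in D(i)$. A morphism $(i,x)\to(j,y)$ is a class $[u,\xi,v]$, with $u:i\to k$, $v:j\to k$ and $\xi:ux\to vy$. We have $[u,\xi,v]=[u',\xi',v']$ exactly when there are 1-cells $w,w'$ and invertible 2-cells $\beta:wu\Rightarrow w'u'$ and $\alpha:wv\Rightarrow w'v'$ with
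\[
\alpha_y\circ w\xi=w'\xi'\circ\beta_x.
\]
The universal cocone is given by $\lambda_ix=(i,x)$ and $\lambda_i\xi=[1,\xi,1]$. Its structure isomorphisms $\lambda_u:\lambda_kD(u)\Rightarrow\lambda_i$ have components $[1,1,u]$, and $[u,\xi,v]=(\lambda_v)_y\circ\lambda_k\xi\circ(\lambda_u)_x^{-1}$.
\end{division}

\begin{lemma}[Recognition of bifiltered bicolimits]\label{criterion}
A cocone $q$ from $D$ to a category $Q$ is a bicolimit if and only if the following hold.
\begin{enumerate}
\item[(a)] Every object of $Q$ is isomorphic to some $q_ix$.
\item[(b)] For $x,y\in D(i)$ and $m:q_ix\to q_iy$, there are $u:i\to k$ and $\xi:ux\to uy$ such that $(q_u)_y\circ q_k\xi=m\circ(q_u)_x$.
\item[(c)] For $\xi,\xi':x\rightrightarrows y$ in $D(i)$ with $q_i\xi=q_i\xi'$, there is $u:i\to k$ such that $u\xi=u\xi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check the conditions for $\lambda$, where (a) is clear. For (b), write $m=[u,\xi,v]$ and choose an invertible $\gamma:wv\Rightarrow wu$. Then $m=[wu,\gamma_y\circ w\xi,wu]$, as required. For (c), we are given invertible $\alpha,\beta:w\Rightarrow w'$ with $\alpha_y\circ w\xi=w'\xi'\circ\beta_x$. After whiskering we may assume $\alpha=\beta$, and naturality of $\alpha$ then gives $w'\xi=w'\xi'$.

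A cocone $q$ induces a functor $H:\cL D\to Q$ with $H\lambda\cong q$, and $q$ is a bicolimit exactly when $H$ is an equivalence. In that case $q$ inherits (a)--(c) from $\lambda$. Conversely, suppose that $q$ satisfies (a)--(c). By (a), $H$ is essentially surjective. Any two objects of $\cL D$ are isomorphic to objects $(i,x)$ and $(i,y)$ with the same index, so $H$ is full by (b). Applying (b) for $\lambda$ twice, any parallel pair in $\cL D$ is isomorphic to a pair $\lambda_k\xi,\lambda_k\xi'$. If $H$ identifies them, then (c) gives $u\xi=u\xi'$ for some $u$, whence $\lambda_k\xi=\lambda_k\xi'$. So $H$ is faithful.
\end{proof}

The following is a special case of \cite[Theorem 3.2]{DDS16}. We include a proof.

\begin{lemma}[Commutation]\label{commutation}
For $I$ bifiltered, $\bicolim:\ps[I,\Cat]\to\Cat$ preserves finite bilimits.
\end{lemma}

\begin{proof}
It suffices to treat the four kinds of bilimit in \ref{finite}. By \ref{standard}(1) we may assume that they are taken on 2-functors and 2-natural transformations, on which $\cL$ acts strictly. In $\Cat$ these bilimits are given by the usual strict constructions. In each case we verify (a)--(c) for the cocone from the pointwise limit to the limit of the categories $\cL D$.

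For the empty product, use that $I$ is nonempty. For a binary product, (a) holds because any two indices map to a common one. Conditions (b) and (c) are obtained in the first coordinate and then, at the new index, in the second.

Consider the inserter of $f,g:D\Rightarrow D'$. An object of the inserter of $\cL f,\cL g$ is an object $(i,x)$ with a morphism $m:(i,fx)\to(i,gx)$. By (b) for $D'$, $m$ lifts to some $\xi:fux\to gux$, which proves (a). A morphism between the images of $(x,\phi)$ and $(y,\psi)$ lifts to some $\xi:ux\to uy$ by (b) for $D$. The morphisms $u\psi\circ f\xi$ and $g\xi\circ u\phi$ then have the same image in $\cL D'$, so they agree at a later index by (c) for $D'$. This proves (b), and (c) is inherited from $D$. The iso-inserter is treated in the same way, except that in (a) we also lift $m^{-1}$ and use (c) twice to make the two lifts mutually inverse.

Finally, the equifier of $\alpha,\beta:f\Rrightarrow g$ is the full subcategory where $\alpha_x=\beta_x$. Here (a) follows from (c) for $D'$, while (b) and (c) are inherited from $D$.
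\end{proof}

\section{Bicompact objects and the canonical pseudococone}

This section contains the two lemmas on which the proof rests. They hold in an arbitrary 2-category, which will let us apply each of them in several places.

\subsection{Bipresentable 2-categories}

\begin{definition}[Bicompactness and bipresentability, {\cite[\S 3]{DLO25}}]
An object $K$ of $\cB$ is \emph{bicompact} if $\cB[K,-]$ preserves bifiltered bicolimits. The bicompact objects span a sub-2-category $\cB_\omega$. We call $\cB$ \emph{finitely bipresentable} if it has all small weighted bicolimits, and there is an essentially small $\cB_0\subseteq\cB_\omega$ such that every object is a bifiltered bicolimit of objects of $\cB_0$.
\end{definition}

\begin{division}[Closure under finite bicolimits]\label{closure}
We say that $\cA\subseteq\cB$ is \emph{closed under finite bicolimits} if every finitely weighted diagram in $\cA$ has a bicolimit in $\cB$ which lies in $\cA$. If $\cB$ has finite bicolimits, every small sub-2-category has a small \emph{closure}. Indeed, there is only a set of finite weights up to equivalence, so we can adjoin one bicolimit for each finitely weighted diagram and repeat this countably many times.

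The closure of a set of bicompact objects consists of bicompact objects. This follows from Lemma \ref{commutation} and the formula $\cB[\bicolim^WG,-]\simeq\bilim^W\cB[G,-]$.
\end{division}

\subsection{The canonical pseudococone}

\begin{division}[The pseudoslice]
Let $\cA\subseteq\cB$ be small and let $X$ be an object of $\cB$. The small 2-category $\cA\downarrow X$ has:
\begin{itemize}
\item as objects, pairs $(a,f)$ with $a\in\cA$ and $f:a\to X$;
\item as 1-cells $(a,f)\to(b,g)$, pairs $(u,\theta)$ with $u:a\to b$ and $\theta:gu\Rightarrow f$ invertible;
\item as 2-cells $(u,\theta)\Rightarrow(v,\theta')$, those $\alpha:u\Rightarrow v$ with $\theta'\circ g\alpha=\theta$.
\end{itemize}
Composition is given by $(w,\tau)(u,\theta)=(wu,\theta\circ\tau u)$. The 1-cells $f$ and the 2-cells $\theta$ form the \emph{canonical pseudococone} from the projection $\pi:\cA\downarrow X\to\cB$ to $X$.
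\end{division}

\begin{lemma}[Pseudoslice lemma]\label{slice}
Let $\cA\subseteq\cB$ be small and closed under finite bicolimits, and let $X$ be any object of $\cB$. Then $\cA\downarrow X$ is bifiltered, and for each $a\in\cA$ the 2-functor $\cB[a,-]$ sends the canonical pseudococone to a bicolimit in $\Cat$.
\end{lemma}

\begin{proof}
Take an object $(b,g)$ of $\cA\downarrow X$ and 1-cells $u,v:a\rightrightarrows b$ of $\cA$. We have two operations.
\begin{itemize}
\item[(I)] \emph{Insertion.} Given $\phi:gu\Rightarrow gv$, there are $(w,\tau):(b,g)\to(c,h)$ and $\gamma:wu\Rightarrow wv$ with
\[
\tau v\circ h\gamma=\phi\circ\tau u.
\]
Indeed, let $(w,\gamma)$ be the bicoinserter of $u,v$, and obtain $h$ and $\tau$ by applying its universal property to $(g,\phi)$. If $\phi$ is invertible we may use the bi-iso-coinserter instead, and then $\gamma$ is invertible.
\item[(E)] \emph{Equification.} Given $\alpha,\beta:u\Rightarrow v$ with $g\alpha=g\beta$, there is $(w,\tau):(b,g)\to(c,h)$ with $w\alpha=w\beta$. Indeed, $g$ factors up to isomorphism through the bicoequifier $w$ of $\alpha,\beta$.
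\end{itemize}

The bi-initial object shows that $\cA\downarrow X$ is nonempty, and bicoproducts give the first axiom of bifilteredness. For parallel 1-cells $(u,\theta)$ and $(v,\theta')$, apply (I) to $\phi=\theta'^{-1}\circ\theta$. The displayed equation then says that $\gamma$ is an invertible 2-cell $(w,\tau)(u,\theta)\Rightarrow(w,\tau)(v,\theta')$. Parallel 2-cells $\alpha,\beta:(u,\theta)\Rightarrow(v,\theta')$ satisfy $g\alpha=\theta'^{-1}\circ\theta=g\beta$, so (E) gives the third axiom.

Now apply Lemma \ref{criterion} to the cocone from $\cB[a,\pi-]$ to $\cB[a,X]$. Condition (a) holds because $f:a\to X$ is the image of $1_a$ at the index $(a,f)$. Condition (b) is exactly (I), and condition (c) is exactly (E).
\end{proof}

\subsection{Pseudoretracts}

\begin{lemma}[Pseudoretracts are finite bicolimits]\label{retract}
Let $\cA\subseteq\cB$ be closed under finite bicolimits. Suppose we have $a\in\cA$, 1-cells $s:K\to a$ and $r:a\to K$, and an invertible 2-cell $\varepsilon:rs\Rightarrow1_K$. Then $K$ is equivalent to an object of $\cA$. This applies in particular to any bicompact $K$ which is a bifiltered bicolimit of objects of $\cA$.
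\end{lemma}

\begin{proof}
Put $e=sr$ and $\mu=s\varepsilon r:ee\Rightarrow e$. Form the bi-iso-coinserter $\theta_0:pe\Rightarrow p$ of $e$ and $1_a$, and then the bicoequifier of $\theta_0e$ and $p\mu$. The resulting object $b\in\cA$ represents the 2-functor
\[
S(X)=\{\,(x,\theta)\mid x:a\to X,\ \ \theta:xe\Rightarrow x\text{ invertible},\ \ \theta e=x\mu\,\},
\]
where a morphism $(x,\theta)\to(x',\theta')$ is a 2-cell $m:x\Rightarrow x'$ with $\theta'\circ me=m\circ\theta$.

We show that $K$ represents $S$ too. Interchange gives $\varepsilon\circ\varepsilon rs=\varepsilon\circ rs\varepsilon$, so $\varepsilon rs=rs\varepsilon$. Hence $(r,\varepsilon r)$ lies in $S(K)$, and it defines functors
\[
\cB[K,X]\longrightarrow S(X),\qquad k\longmapsto(kr,k\varepsilon r),
\]
2-natural in $X$. A pseudo-inverse is $(x,\theta)\mapsto xs$. Indeed, one composite is isomorphic to the identity by $k\varepsilon:krs\Rightarrow k$. The other is isomorphic to the identity by $\theta:(xe,x\mu)\to(x,\theta)$, which is a morphism of $S(X)$ because $\theta e=x\mu$. Thus $K\simeq b$.

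For the last assertion, let $K\simeq\bicolim_ia_i$ be bicompact. Then $\cB[K,K]\simeq\bicolim_i\cB[K,a_i]$, so by Lemma \ref{criterion}(a) the identity of $K$ factors up to isomorphism through some $a_i$.
\end{proof}

\begin{remark}[A comparison with the literature]\label{idempotents}
At the corresponding point, \cite[Lemma 4.3.4]{DLO25} asserts that any $e$ with an invertible 2-cell $ee\Rightarrow e$ splits through the bi-iso-inserter of $e$ and the identity. This needs two amendments. First, the equifier cannot be omitted. For $e$ the identity of the one-object groupoid $\mathbb{Z}/2$, the iso-inserter has two components and so is not a pseudoretract of it. This phenomenon was pointed out in type theory by Escard\'o; see \cite{Shu14}. Second, without a coherence condition $e$ need not split at all, even among groupoids \cite{FH93}. The duality is unaffected, since it only involves idempotents which come from a pseudoretraction.
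\end{remark}

\section{2-Categories of bilex pseudofunctors}

We now prove the duality at the level of objects. For a small bilex 2-category $\cC$, let $\Mod(\cC)\subseteq\ps[\cC,\Cat]$ be the sub-2-category of bilex pseudofunctors. It contains the representables.

\subsection{Bilex pseudofunctors form a finitely bipresentable 2-category}

\begin{theorem}\label{models}
Let $\cC$ be a small bilex 2-category. Then $\Mod(\cC)$ is finitely bipresentable. More precisely:
\begin{enumerate}
\item it has bifiltered bicolimits, and they are computed pointwise;
\item the representables are closed in it under finite bicolimits, and each of its objects is a bifiltered bicolimit of representables;
\item $\yo:\cC^{\op}\to\Mod(\cC)_\omega$ is a biequivalence;
\item it is bireflective in $\ps[\cC,\Cat]$, and has all small weighted bicolimits.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cM=\Mod(\cC)$ and $\cP=\ps[\cC,\Cat]$.

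(1) By Lemma \ref{commutation}, a pointwise bifiltered bicolimit of bilex pseudofunctors is bilex.

(2) By \ref{standard}(3), every diagram of representables is equivalent to $\yo G$ for a diagram $G$ in $\cC$. For $W$ finite and $X\in\cM$ we have
\[
\cM[\yo(\bilim^WG),X]\simeq X(\bilim^WG)\simeq\bilim^WXG\simeq\bilim^W\cM[\yo G,X].
\]
So $\yo(\bilim^WG)$ is the $W$-weighted bicolimit of $\yo G$ in $\cM$, and Lemma \ref{slice} applies to the representables in $\cM$. Since $\cM[\yo c,-]\simeq\ev_c$, it says that the canonical pseudococone over any $X$ is a pointwise bifiltered bicolimit.

(3) Representables are bicompact because $\ev_c$ preserves bifiltered bicolimits, by (1). Conversely, every bicompact object is representable by (2) and Lemma \ref{retract}.

(4) Let $\cF$ be the closure of the representables under the finite bicolimits of $\cP$. We take reflections along the inclusion $\cM\subseteq\cP$. A representable is its own reflection. By (2) and Lemma \ref{reflection}, the objects of $\cP$ with a representable reflection are closed under finite bicolimits. So every object of $\cF$ has a reflection.

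Now apply Lemma \ref{slice} to $\cF\subseteq\cP$. As $\cF$ contains the representables, every $Z\in\cP$ is pointwise, and hence in $\cP$, a bifiltered bicolimit of objects of $\cF$. By (1) and Lemma \ref{reflection}, $Z$ has a reflection. Finally, the bicolimit of a weighted diagram in $\cM$ is the reflection of its bicolimit in $\cP$.
\end{proof}

\subsection{Representation of finitely bipresentable 2-categories}

\begin{theorem}[Representation theorem]\label{representation}
Let $\cB$ be finitely bipresentable. Then $\cB_\omega$ is essentially small and closed under finite bicolimits, and the binerve
\[
\nu_\cB:\cB\longrightarrow\Mod((\cB_\omega)^{\op}),\qquad X\longmapsto\cB[-,X],
\]
is a biequivalence.
\end{theorem}

\begin{proof}
Let $\cA$ be the closure of a small generator $\cB_0$ under finite bicolimits. It consists of bicompact objects by \ref{closure}, and contains all of them up to equivalence by Lemma \ref{retract}. This proves the first claim, and we use $\cA$ as a small model of $\cB_\omega$.

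Each $\nu X$ is bilex on $\cA^{\op}$, because $\cB[-,X]$ turns bicolimits into bilimits. Moreover $\nu$ preserves bifiltered bicolimits, by Theorem \ref{models}(1) and the bicompactness of the objects of $\cA$. Consider the functors
\[
\nu_{X,Y}:\cB[X,Y]\longrightarrow\Mod(\cA^{\op})[\nu X,\nu Y].
\]
For $X\in\cA$ we have $\nu X=\yo X$, and $\nu_{X,Y}$ is an equivalence by the Yoneda lemma. Both sides turn bifiltered bicolimits in $X$ into bilimits, so $\nu_{X,Y}$ is an equivalence for every $X$.

By Theorem \ref{models}(2) and \ref{standard}(3), any object of $\Mod(\cA^{\op})$ is equivalent to $\bicolim\nu G$ for a bifiltered diagram $G$ in $\cA$. It is therefore equivalent to $\nu(\bicolim G)$.
\end{proof}

Although the duality does not need it, the pseudoslice lemma also gives the criterion \cite[Theorem 3.4.3]{DLO25} by which the examples of that paper are recognized.

\begin{corollary}[Recognition theorem]
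Suppose that $\cB$ has small weighted bicolimits and a set of bicompact objects $K$ such that the 2-functors $\cB[K,-]$ jointly reflect equivalences. Then $\cB$ is finitely bipresentable.
\end{corollary}

\begin{proof}
Let $\cA$ be the closure of this set under finite bicolimits. For $X\in\cB$, the canonical pseudococone induces a 1-cell $t:\bicolim\pi\to X$. By Lemma \ref{slice} and bicompactness, $\cB[a,t]$ is an equivalence for each $a\in\cA$. So $t$ is an equivalence, and $X$ is a bifiltered bicolimit of objects of $\cA$.
\end{proof}

\section{2-dimensional Gabriel-Ulmer duality}

It remains to compare the morphisms on the two sides. We do this for a whole hom-2-category at a time.

\subsection{Morphisms of bipresentable 2-categories}

\begin{definition}[The tricategories $\biLex$ and $\biP$, {\cite[\S 5.3]{DLO25}}]
Inside the tricategory of 2-categories, pseudofunctors, pseudonatural transformations and modifications, we consider two subtricategories which are full on 2-cells and 3-cells:
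\begin{itemize}
\item $\biLex$ consists of small bilex 2-categories and bilex pseudofunctors;
\item $\biP$ consists of finitely bipresentable 2-categories and right biadjoints which preserve bifiltered bicolimits.
\end{itemize}
\end{definition}

\begin{lemma}\label{adjoints}
Let $\cC,\cD$ be small bilex 2-categories. A pseudofunctor $R:\Mod(\cD)\to\Mod(\cC)$ is a 1-cell of $\biP$ if and only if
\begin{equation}\tag{$*$}\label{star}
\text{for every }c\in\cC\text{ there is }d\in\cD\text{ such that }\ev_cR\simeq\ev_d.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $R$ is in $\biP$, with left biadjoint $L$. Then $\ev_cR\simeq\Mod(\cD)[L\yo c,-]$ preserves bifiltered bicolimits, so $L\yo c$ is bicompact. By Theorem \ref{models}(3) it is equivalent to some $\yo d$, which gives \eqref{star}.

Conversely, assume \eqref{star}. Then $R$ preserves bifiltered bicolimits, since they are pointwise on both sides. Condition \eqref{star} also says that $\yo d$ is a reflection of $\yo c$ along $R$. By Theorem \ref{models}(1),(2) and Lemma \ref{reflection}, every object of $\Mod(\cC)$ has a reflection along $R$. So $R$ has a left biadjoint.
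\end{proof}

\begin{proposition}\label{homs}
For small bilex 2-categories $\cC,\cD$, precomposition $F\mapsto F^*=(-\circ F)$ is a biequivalence
\[
\biLex[\cC,\cD]\longrightarrow\biP[\Mod(\cD),\Mod(\cC)].
\]
\end{proposition}

\begin{proof}
The pseudofunctor $\ev:\cD\to\ps[\Mod(\cD),\Cat]$ is equivalent to $d\mapsto\Mod(\cD)[\yo d,-]$. This is a composite of two Yoneda embeddings, so $\ev$ is pseudo-fully faithful. Precomposition is the composite
\[
\ps[\cC,\cD]\xrightarrow{\ \ev\circ-\ }\ps\big[\cC,\ps[\Mod(\cD),\Cat]\big]\simeq\ps\big[\Mod(\cD),\ps[\cC,\Cat]\big],
\]
where the second step exchanges the variables. By \ref{standard}(3),(4), this composite is pseudo-fully faithful, and its essential image consists of the $R$ satisfying \eqref{star}.

Next, $F^*$ takes its values in $\Mod(\cC)$ if and only if $F$ is bilex. Indeed, a composite of bilex pseudofunctors is bilex. Conversely, if $F^*(\yo d)=\cD[d,F-]$ is bilex for all $d$, then so is $F$.

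Thus $F\mapsto F^*$ restricts to a biequivalence from $\biLex[\cC,\cD]$ to the 2-category of pseudofunctors $\Mod(\cD)\to\Mod(\cC)$ satisfying \eqref{star}. By Lemma \ref{adjoints}, this is $\biP[\Mod(\cD),\Mod(\cC)]$.
\end{proof}

\subsection{The duality}

As in \cite{GPS95}, a \emph{triequivalence} is a trihomomorphism which is a biequivalence on each hom-2-category and is surjective on objects up to biequivalence.

\begin{division}[$\Mod$]
The trihomomorphism $\ps[-,\Cat]$ acts on cells of every dimension by precomposition. By Theorem \ref{models} and Proposition \ref{homs}, restricting it to bilex pseudofunctors gives a trihomomorphism $\Mod:\biLex^{\op}\to\biP$.
\end{division}

\begin{theorem}[2-dimensional Gabriel-Ulmer duality, {\cite[Theorem 5.3.4]{DLO25}}]\label{duality}
The trihomomorphism
\[
\Mod:\biLex^{\op}\longrightarrow\biP
\]
is a triequivalence. Its inverse $\Th$ sends $\cB$ to $(\cB_\omega)^{\op}$, and sends a 1-cell $R$ to the opposite of the restriction of its left biadjoint to bicompact objects. The comparison biequivalences $\cB\to\Mod\,\Th(\cB)$ and $\cC\to\Th\,\Mod(\cC)$ are the binerve and the Yoneda embedding.
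\end{theorem}

\begin{proof}
By Proposition \ref{homs}, $\Mod$ is a biequivalence on hom-2-categories. By Theorem \ref{representation}, every $\cB$ in $\biP$ has a biequivalence $\nu_\cB$ to $\Mod((\cB_\omega)^{\op})$. A biequivalence and its inverse are right biadjoints preserving all bicolimits, so $\nu_\cB$ is a biequivalence in $\biP$. Hence $\Mod$ is a triequivalence.

The inverse determined by the choices $\Th(\cB)=(\cB_\omega)^{\op}$ and $\nu_\cB$ sends $R:\cB\to\cB'$ to the essentially unique $F$ with $\nu_{\cB'}R\simeq F^*\nu_\cB$. Let $L$ be the left biadjoint of $R$. For $K\in\cB'_\omega$ we have
\[
(\nu_{\cB'}RX)(K)=\cB'[K,RX]\simeq\cB[LK,X],
\]
pseudonaturally in $K$ and $X$. The left side preserves bifiltered bicolimits in $X$, so $LK$ is bicompact. The right side is then $(\nu_\cB X)(LK)$, so $F$ is the opposite of $L:\cB'_\omega\to\cB_\omega$. Reading 2-cells and 3-cells through the same equivalence shows that $\Th$ sends them to their restricted mates. Finally, $\yo^{\op}:\cC\to\Th\,\Mod(\cC)$ is a biequivalence by Theorem \ref{models}(3). It is the other comparison, because $(\yo^{\op})^*\nu_{\Mod(\cC)}\simeq1$ by the Yoneda lemma.
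\end{proof}

\begin{thebibliography}{DDS18}

\bibitem[AHM26]{AHM26}
Fernando Abell\'an, Rune Haugseng, and Louis Martini.
Free fibrations, lax colimits and Kan extensions for $(\infty,2)$-categories.
arXiv:2602.07604, 2026.

\bibitem[AM24]{AM24}
Fernando Abell\'an and Louis Martini.
$(\infty,2)$-Topoi and descent.
arXiv:2410.02014, 2024.

\bibitem[AR94]{AR94}
Ji\v{r}\'i Ad\'amek and Ji\v{r}\'i Rosick\'y.
\emph{Locally presentable and accessible categories}.
Cambridge University Press, 1994.

\bibitem[Bou21]{Bou21}
John Bourke.
Accessible aspects of 2-category theory.
\emph{Journal of Pure and Applied Algebra}, 225, 2021. arXiv:2003.06375.

\bibitem[DDS16]{DDS16}
Mar\'ia Emilia Descotte, Eduardo J. Dubuc, and Mart\'in Szyld.
A construction of certain weak colimits and an exactness property of the 2-category of categories.
arXiv:1610.02453, 2016.

\bibitem[DDS18]{DDS18}
Mar\'ia Emilia Descotte, Eduardo J. Dubuc, and Mart\'in Szyld.
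Sigma limits in 2-categories and flat pseudofunctors.
\emph{Advances in Mathematics}, 333:266--313, 2018.

\bibitem[DLO25]{DLO25}
Ivan Di Liberti and Axel Osmond.
Bi-accessible and bipresentable 2-categories.
\emph{Applied Categorical Structures}, 33, 2025. Numbering as in arXiv:2203.07046.

\bibitem[DS06]{DS06}
Eduardo J. Dubuc and Ross Street.
A construction of 2-filtered bicolimits of categories.
\emph{Cahiers de topologie et g\'eom\'etrie diff\'erentielle cat\'egoriques}, 47:83--106, 2006. arXiv:math/0605304.

\bibitem[FH93]{FH93}
Peter Freyd and Alex Heller.
Splitting homotopy idempotents II.
\emph{Journal of Pure and Applied Algebra}, 89:93--106, 1993.

\bibitem[GPS95]{GPS95}
Robert Gordon, A. John Power, and Ross Street.
Coherence for tricategories.
\emph{Memoirs of the American Mathematical Society}, 117(558), 1995.

\bibitem[GU71]{GU71}
Peter Gabriel and Friedrich Ulmer.
\emph{Lokal pr\"asentierbare Kategorien}.
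Lecture Notes in Mathematics 221, Springer, 1971.

\bibitem[JY21]{JY21}
Niles Johnson and Donald Yau.
\emph{2-dimensional categories}.
Oxford University Press, 2021.

\bibitem[Kel82]{Kel82}
G. Max Kelly.
Structures defined by finite limits in the enriched context, I.
\emph{Cahiers de topologie et g\'eom\'etrie diff\'erentielle}, 23(1):3--42, 1982.

\bibitem[Ken92]{Ken92}
John F. Kennison.
The fundamental localic groupoid of a topos.
\emph{Journal of Pure and Applied Algebra}, 77(1):67--86, 1992.

\bibitem[KS05]{KS05}
G. Max Kelly and Vincent Schmitt.
Notes on enriched categories with colimits of some class (completed version).
arXiv:math/0509102, 2005.

\bibitem[Shu14]{Shu14}
Michael Shulman.
Splitting idempotents.
\url{https://homotopytypetheory.org/2014/12/08/splitting-idempotents/}, 2014.

\bibitem[Str80]{Str80}
Ross Street.
Fibrations in bicategories.
\emph{Cahiers de topologie et g\'eom\'etrie diff\'erentielle}, 21(2):111--160, 1980.

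\end{thebibliography}

\end{document}
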